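\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}[lem]{Definition}
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}

\title{\bf On large Birkhoff sums for almost every rotation:\\ a short proof of the upper density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fr\"uhwirth and Hauke gave a Khintchine-type criterion for the sums $\sum_{n\le N}f(n\alpha)$ to be large on a set of positive upper density, for almost every $\alpha$ and piecewise smooth $f$ with rational discontinuities. We give a short proof. Its divergence part needs no continued fractions, no mixing estimates and no case distinctions, and it applies to every function of bounded variation with a jump. The same lemmas yield the companion theorem on logarithmic singularities, with a better bound in the symmetric case.
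\end{abstract}

\section{Introduction and main results}

Given a $1$-periodic function $f:\R\to\R$ that is integrable over a period, and a starting point $x_0\in\R$, consider the Birkhoff sums
\[
S_N(f,\alpha,x_0):=\sum_{n=1}^N f(x_0+n\alpha)-N\int_0^1 f(x)\dd x
\]
of the rotation by $\alpha$. We ask how large these sums become for Lebesgue almost every $\alpha$, and how many $N$ produce the large values. We treat two classes of functions.

\begin{df}[Functions with a jump]\label{def_jump}
A $1$-periodic function $f:\R\to\R$ is a function with a jump if it has bounded variation on $[0,1]$ and $f(x-)\neq f(x+)$ for some $x$.
\end{df}

This includes the \emph{piecewise smooth functions with rational discontinuities} of \cite{FH}. Those have at least one jump, are differentiable modulo $1$ away from finitely many rationals $x_1,\dots,x_\nu$, and have a derivative of bounded variation.

\begin{df}[Functions with a rational logarithmic singularity]\label{def_log}
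A $1$-periodic function $f$ has a rational logarithmic singularity if, for some $x_1\in\Q$ and all $x\notin x_1+\Z$,
\[
f(x)=c_1\log\|x-x_1\|+c_2\log\{x-x_1\}+v(x),
\]
where $(c_1,c_2)\neq(0,0)$ and $v$ has bounded variation on $[0,1]$. The singularity is symmetric if $c_2=0$ and asymmetric otherwise.
\end{df}

\subsection{Khintchine-type results}

Throughout, $\psi:\R_+\to\R_+$ is positive and non-decreasing. Khintchine \cite{Kh23} found that the almost sure growth of the discrepancy of $(n\alpha)$ is governed by a convergence criterion. Lubinsky \cite{Lu} proved a criterion of this kind for $f(x)=\log|2\sin\pi x|$. For that function, Borda \cite{Bo} showed that the large values occur on a set $A\subseteq\N$ whose upper density $\limsup_{M\to\infty}|A\cap[1,M]|/M$ is positive, and Hauke \cite{Ha} raised the upper density to $1$.

The following is the main theorem of Fr\"uhwirth and Hauke \cite[Theorem 1]{FH}. There it is stated for rational $x_0$ and piecewise smooth $f$ with rational discontinuities.

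\begin{thm}\label{thm_main}
Let $f$ be as in Definition \ref{def_jump} and let $x_0\in\R$. If $\sum_{k\ge1}1/\psi(k)=\infty$, then for almost every $\alpha$ each of the sets
\begin{equation}\label{sets}
\{N\in\N: S_N(f,\alpha,x_0)\ge\psi(\log N)\},\qquad \{N\in\N: S_N(f,\alpha,x_0)\le-\psi(\log N)\}
\end{equation}
has upper density at least a positive constant that depends only on $f$. If $\sum_{k\ge1}1/\psi(k)<\infty$, then there is $c=c(f)>0$ such that, for almost every $\alpha$ and all large $N$,
\[
|S_N(f,\alpha,x_0)|<\psi(\log N)+c\log N\log\log N .
\]
\end{thm}

The proof also gives a criterion for upper density $1$. Write $s(x):=\{x\}-1/2$.

\begin{cor}\label{cor_one}
Let $f$ be piecewise smooth with rational discontinuities $x_1,\dots,x_\nu$, and put $A_i:=f(x_i-)-f(x_i+)$. Let $x_0\in\Q$ and $\sum_{k\ge1}1/\psi(k)=\infty$. If $\sum_iA_i\,s(h(x_0-x_i))\neq0$ for some $h\in\Z$, then for almost every $\alpha$ the sets \eqref{sets} have upper density $1$.
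\end{cor}

For $f=s$ one can take $h=0$. For a step function of mean zero, the sum with $h=1$ equals $f(x_0+)$, which is non-zero if $f$ is a non-zero multiple of the centred indicator of an arc. This covers all the examples of \cite[Corollary 2]{FH}.

Finally, we recover \cite[Theorem 3]{FH}, where the bound in part (ii) was $(\log N)^2\log\log N$.

\begin{thm}\label{thm_log}
Let $f$ be as in Definition \ref{def_log} and let $x_0\in\Q$. The following holds for almost every $\alpha$.
\begin{enumerate}
\item[(i)] Let the singularity be asymmetric. If $\sum_{k\ge1}1/\psi(k)=\infty$, then the two sets
\[
\{N\in\N:\pm S_N(f,\alpha,x_0)\ge\log N\,\psi(\log N)\}
\]
have upper density $1$. If the series converges, then for some $c=c(f)$ and all large $N$,
\[
|S_N(f,\alpha,x_0)|<\log N\,\bigl(\psi(\log N)+c\log N\log\log N\bigr).
\]
\item[(ii)] If the singularity is symmetric, then $|S_N(f,\alpha,x_0)|\ll(\log N)^2$.
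\end{enumerate}
\end{thm}

\subsection{Comparison with earlier proofs}

The convergence part of Theorem \ref{thm_main} takes a few lines, and we argue as in \cite{FH}. The work lies in the divergence part.

In \cite{FH}, the function $f$ is split into a sawtooth, indicators and a smooth remainder, and orbit points are counted in several cases that depend on the jumps. Suitable convergents come from a Borel--Bernstein theorem with congruences. That theorem rests on a mixing estimate of Kesten and on the Erd\H{o}s--R\'enyi form of the Borel--Cantelli lemma. The theorems of Diamond--Vaaler and Khintchine--L\'evy are needed as well.

The closest later work that we know is \cite{FH2}, on temporal limit theorems. It allows irrational discontinuities, and it replaces the mixing estimate by a theorem of Duffin and Schaeffer and a lemma of Gallagher. It retains the decomposition, the separate counts and the metric theory of continued fractions.

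None of these tools enters our proof of the divergence part. It consists of three short lemmas, proved in full, together with Wiener's lemma on Fourier coefficients. We keep the strategy of \cite{FH}: use one very good rational approximation, from a prescribed side and with a suitable denominator. Selecting denominators by the size of a Fourier coefficient is an idea of Dolgopyat and Sarig \cite{DS1}. Further sources are named next to the lemmas.

\begin{rem}\label{rem_psi}
Sections 3.3 and 3.4 of the arXiv version of \cite{FH} reduce to the case $\psi(k)/(k\log k)\to\infty$ by enlarging $\psi$. This is not possible for every $\psi$. Let $n_i=2^{2^i}$ and $\psi(x)=n_i+x$ on $(n_{i-1},n_i]$. Then $\sum1/\psi(k)$ diverges, whereas
\[
\sum_{n_{i-1}<k\le n_i}\frac1{\max(\psi(k),k\log k)}\le\sum_{n_{i-1}<k\le n_i}\frac1{\sqrt{n_i\,k\log k}}\le\frac2{\sqrt{\log n_{i-1}}}
\]
is summable over $i$. For such $\psi$ the Denjoy--Koksma bound, typically of order $\log N\log\log N$, is too large an error term. Lemma \ref{lem_typical} has no factor $\log\log N$, and so our proof covers all $\psi$.
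\end{rem}

\section{Prerequisites}

\subsection{Notation}

We write $\{x\}$ for the fractional part, $\|x\|=\dist(x,\Z)$ and $e(x)=e^{2\pi ix}$. Lebesgue measure is $\lambda$, and $\alpha$ ranges over $[0,1]$. The norms $\|f\|_1$, $\|f\|_2$ and the total variation $\Var(f)$ refer to $[0,1]$, and $\hat f(m)=\int_0^1f(x)e(-mx)\dd x$. After replacing $f$ by $f(\cdot+x_0)-\hat f(0)$, we assume that \emph{$x_0=0$ and $f$ has mean zero}. We then write $S_N(f,\alpha)$, also for rational $\alpha$, with $S_0=0$.

An integer $q$, or a reduced fraction $p/q$, has \emph{level} $j$ if $2^{j-1}<q\le2^j$. Distinct fractions of levels $j$ and $k$ differ by at least $2^{-j-k}$. A set $\cN\subseteq\N$ is \emph{ample} if it contains $\gg2^j$ integers of level $j$ for all large $j$.

\subsection{Functions of bounded variation}

The oscillations of $f$ on non-overlapping closed arcs of $\R/\Z$ add up to at most $\Var(f)$. Moreover, $|2\pi m\hat f(m)|\le\Var(f)$ and $\|f-f(\cdot-y)\|_1\le\Var(f)\|y\|$. Wiener's lemma \cite[Chapter I, \S7]{Ka}, applied to the measure $\mathrm{d}f$, states that
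\begin{equation}\label{wiener}
\lim_{M\to\infty}\frac1M\sum_{q=1}^M|2\pi q\hat f(q)|^2=\sum_{x\in[0,1)}|f(x+)-f(x-)|^2 .
\end{equation}

\subsection{Continued fractions}\label{sec_cf}

The facts below are used only for the upper bounds in Theorems \ref{thm_main} and \ref{thm_log}. Let $\alpha=[0;a_1,a_2,\dots]$ have convergents $p_k/q_k$, so that
\begin{equation}\label{conv}
\frac1{(a_{k+1}+2)q_k}\le|q_k\alpha-p_k|\le\frac1{a_{k+1}q_k}.
\end{equation}
Define $K=K(N)$ by $q_{K-1}\le N<q_K$. Since $q_k\ge2^{(k-1)/2}$, we have $K\le4\log N$ for large $N$. The Ostrowski expansion $N=\sum_{k<K}b_kq_k$ has digits $0\le b_k\le a_{k+1}$.

\begin{itemize}
\item (Denjoy--Koksma, see \cite{He}.) We have $|S_N(f,\alpha)|\le\Var(f)\sum_{k\le K}a_k$.
\item (Borel--Bernstein, see \cite[Theorem 30]{Kh}.) If $u_k>0$ and $\sum1/u_k<\infty$, then $a_k=o(u_k)$ for almost every $\alpha$.
\item (Diamond--Vaaler \cite{DV}.) For almost every $\alpha$ and all large $K$, $\sum_{k\le K}a_k\le\max_{k\le K}a_k+2K\log K$.
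\end{itemize}

\section{Functions with jumps}

For $q\in\N$ put
\[
F_q(t):=\sum_{k=0}^{q-1}f\Bigl(\frac{t+k}q\Bigr),\qquad G_q(y):=\int_0^yF_q(t)\dd t .
\]
The function $F_q$ is $1$-periodic with $\hat F_q(m)=q\hat f(mq)$. In particular it has mean zero, so $G_q$ is $1$-periodic too. Comparing each term of $F_q(t)$ with the mean of $f$ on the arc of length $1/q$ to its right gives $|F_q|\le\Var(f)$.

\subsection{Heuristic of the proof}

Suppose that $\theta=q\alpha-p$ is much smaller than $1/q$. The orbit of $\alpha$ then resembles a regular $q$-gon that turns slowly. Hence $S_N(f,\alpha)$ is essentially $G_q(N\theta)/(q\theta)$ plus an incomplete sum for the rotation by $p/q$ (Lemma \ref{lem_shape}). For most fractions, the incomplete sums are on average not much larger than $\log q$ (Lemma \ref{lem_typical}). The remaining fractions can be discarded, because Khintchine's theorem needs only a positive proportion of the fractions in each interval (Lemma \ref{lem_khin}). Finally, a jump of $f$ keeps $\max|G_q|$ bounded below for a positive proportion of all $q$.

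\subsection{Preparatory lemmas}

The first lemma is the Denjoy--Koksma argument, run with arcs of length $|\theta|$. For combinations of sawtooth and indicator functions, a limiting form of it appears in the main lemma of \cite{FH2}.

\begin{lem}\label{lem_shape}
Let $p/q$ be reduced and $\theta=q\alpha-p\ne0$. Let $0\le N\le1/|\theta|$, and write $N=r+bq$ with $0\le r<q$. Then
\[
\Bigl|S_N(f,\alpha)-S_r(f,p/q)-\frac{G_q(N\theta)}{q\theta}\Bigr|\le3\Var(f).
\]
\end{lem}

\begin{proof}
We have $n\alpha=(np+n\theta)/q$. For $1\le n\le r$, the arcs from $np/q$ to $n\alpha$ start at distinct multiples of $1/q$, point in the same direction and have length at most $1/q$. They do not overlap, so
\begin{equation}\label{short}
|S_r(f,\alpha)-S_r(f,p/q)|\le\Var(f).
\end{equation}
Put $t_u=(r+uq)\theta$. If $0\le u<b$ and $r+uq<n\le r+(u+1)q$, then $n\alpha$ lies on the arc
\[
\{(np+t)/q:\ t\text{ between }t_u\text{ and }t_{u+1}\}.
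\]
For fixed $u$, the integer $np$ runs once through the residues modulo $q$. Since $|t_b-t_0|\le1$, these $bq$ arcs do not overlap. Replacing each $f(n\alpha)$ by the mean of $f$ on its arc therefore costs at most $\Var(f)$ in total. The means add up to
\[
\sum_{u=0}^{b-1}\frac1{q\theta}\int_{t_u}^{t_{u+1}}F_q(t)\dd t=\frac{G_q(N\theta)-G_q(r\theta)}{q\theta},
\]
and $|G_q(r\theta)|\le q|\theta|\Var(f)$.
\end{proof}

The second lemma says that Birkhoff sums are typically of logarithmic size. For the sawtooth, precise limit laws on this scale are due to Kesten \cite{Ke} and to Dolgopyat and Sarig \cite{DS2}. The use of Fourier series is standard; compare \cite{Bo}. The cotangent identity in step (b) goes back to Boole (see \cite{AW,PW}), and the sampling inequality in step (c) is that of Gallagher \cite{Ga}.

\begin{lem}\label{lem_typical}
Let $\Var(f)\le1$, $M\ge2$ and $T\ge1$. For all $\alpha$ outside a set of measure $O(1/T)$,
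\[
\frac1M\sum_{N=0}^{M-1}|S_N(f,\alpha)|\ll T^2\log M .
\]
Both implied constants are absolute.
\end{lem}

\begin{proof}
Put $L=T\log M$, and let ``usually'' mean ``outside a set of measure $O(1/T)$''. Let $P(x)=\sum_{0<|m|<M}\gamma_me(mx)$ be the $M$-th Fej\'er mean of $f$, so that $|\gamma_m|\le1/|m|$. For irrational $\alpha$ set
\[
g(x):=\sum_{0<|m|<M}\frac{\gamma_m\,e(mx)}{1-e(-m\alpha)} .
\]
Then $P(x)=g(x)-g(x-\alpha)$, and so for $0\le N<M$
\[
|S_N(f,\alpha)|\le\sum_{n=1}^M|(f-P)(n\alpha)|+|g(0)|+|g(N\alpha)| .
\]
We bound the three terms in turn.

(a) The Fej\'er kernel is at most $\min(M,M^{-1}\|y\|^{-2})$, and $\|f-f(\cdot-y)\|_1\le\|y\|$. Hence the integral of the first term over $\alpha$ is $M\|f-P\|_1\ll\log M$. By Markov's inequality, this term is usually at most $L$.

(b) We have $g(0)=\sum_{m=1}^{M-1}(\operatorname{Re}\gamma_m+\operatorname{Im}\gamma_m\cot\pi m\alpha)$. Consider a finite sum $Y(\alpha)=\sum w_m\cot\pi m\alpha$ with $w_m\ge0$, and let $W=\sum w_m$. The function $\Phi(z)=\sum w_m\frac{1+z^m}{1-z^m}$ has non-negative real part in the unit disc, and $\Phi(e(\alpha))=iY(\alpha)$. The mean value property of the bounded holomorphic function $e^{-t\Phi}$ gives
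\[
\int_0^1e^{-itY(\alpha)}\dd\alpha=e^{-tW}\qquad(t\ge0).
\]
Thus $Y$ has the Cauchy distribution of scale $W$, and $\lambda(|Y|>L)\le W/L$. Take for $w_m$ the positive parts and then the negative parts of $\operatorname{Im}\gamma_m$. In both cases $W\ll\log M$, so usually $|g(0)|\ll L$.

(c) The sum $\sum_{m=1}^{M-1}\min\bigl(1,(Lm\|m\alpha\|)^{-2}\bigr)$ has integral at most $\sum_{m<M}4/(Lm)\ll1/T$. Hence it is usually less than $1$. In that case no term equals $1$, and Parseval's identity gives $\|g\|_2\le L$.

Put $\delta=1/(TM)$. Usually $\|n\alpha\|\ge\delta$ for all $1\le n<M$, so that the arcs $[N\alpha,N\alpha+\delta]$ with $0\le N<M$ do not overlap. Summing the inequality $|g(x)|\le\int_x^{x+\delta}(|g|/\delta+|g'|)$ over $x=N\alpha$, we obtain
\[
\frac1M\sum_{N=0}^{M-1}|g(N\alpha)|\le T\|g\|_2+\frac{\|g'\|_2}M\le(T+2\pi)\|g\|_2\ll TL.\qedhere
\]
\end{proof}

\subsection{Khintchine's theorem for a subset of the fractions}

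The next statement is a form of Khintchine's theorem for regular, or locally ubiquitous, systems \cite{Be,BDV}. It has a short direct proof.

\begin{lem}\label{lem_khin}
For $j\ge1$ let $\cR_j$ be a set of fractions of level $j$ in $[0,1]$. Suppose there is $c>0$ such that every interval $I\subseteq[0,1]$ satisfies $|\cR_j\cap I|\ge c\lambda(I)4^j$ for all $j\ge j(I)$. Let $\eps_j>0$, $\eps_j\to0$ and $\sum\eps_j=\infty$. For each $x\in\cR_j$ choose an open interval $J_x$ of length $\eps_j4^{-j}$ with $x$ as an endpoint. Then almost every $\alpha\in[0,1]$ lies in infinitely many $J_x$.
\end{lem}

\begin{proof}
Otherwise some set $E\subseteq[0,1]$ of positive measure misses every $J_x$ with $x$ of level at least $j_0$. We consider only these levels, and take $j_0$ so large that $\eps_j<1/24$ for all of them. By Lebesgue's density theorem there is an interval $I\subseteq[0,1]$ with $\lambda(I\setminus E)<c\lambda(I)/2$.

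Call $x\in\cR_j$ \emph{close} if $\dist(x,E)\le4^{-j}$. For the $x\in\cR_j\cap I$ that are not close, the intervals $[x,x+4^{-j})$ are disjoint and miss $E$. There are therefore at most $c\lambda(I)4^j/2+1$ such $x$. So $\cR_j$ has $\gg4^j$ close elements for all large $j$.

It follows that the middle thirds of the intervals $J_x$ with $x$ close have infinite total length. Two of them share a point $z$, say those of $x\in\cR_j$ and $y\in\cR_k$, where $x\ne y$. Then
\[
\lambda(J_x)/3\le\dist(z,E)\le\lambda(J_y)+\dist(y,E)\le2\cdot4^{-k}.
\]
Multiplying by $\lambda(J_x)<4^{-j}/24$ gives $\lambda(J_x)<2^{-j-k}/2$. By symmetry the same bound holds for $\lambda(J_y)$. Hence $|x-y|<2^{-j-k}$, which is impossible.
\end{proof}

We now combine the three lemmas.

\begin{proposition}\label{prop_key}
Let $\sum1/\psi(k)=\infty$ and $\Var(f)\le1$. Let $\cN$ be ample, and let a sign $\sigma_q\in\{\pm1\}$ be given for each $q\in\cN$. For almost every $\alpha$ there is a sequence of reduced fractions $p/q$, with $q\in\cN$ and $q\to\infty$, along which $\theta=q\alpha-p$ has sign $\sigma_q$ and, with $X=1/|\theta|$,
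\begin{equation}\label{key}
q\le X\le q^2,\qquad q|\theta|\,\psi(\log X)\to0,\qquad\frac1X\sum_{1\le N\le X}\bigl|q\theta\,S_N(f,\alpha)-G_q(N\theta)\bigr|\to0 .
\end{equation}
The same holds if $f$ is allowed to depend on the level of $q$.
\end{proposition}

\begin{proof}
Let $u_j=j+\psi(2j)$. If $\sum1/u_j$ converged, monotonicity would give $j/u_j\to0$ and hence $\sum1/\psi(2j)<\infty$, contrary to the hypothesis. So $\sum1/u_j=\infty$. By the Abel--Dini theorem, the numbers $\eps_j:=u_j^{-1}/\sum_{i\le j}u_i^{-1}$ satisfy
\[
\sum_j\eps_j=\infty,\qquad j\eps_j\to0,\qquad\psi(2j)\eps_j\to0 .
\]
Call a fraction $p/q\in[0,1]$ of level $j\ge1$ \emph{good} if
\[
\frac1q\sum_{r=0}^{q-1}|S_r(f,p/q)|\le\sqrt{j/\eps_j}.
\]
Suppose that $p/q$ is not good, and put $M=2^j$. By \eqref{short}, every $\alpha$ with $|\alpha-p/q|<4^{-j}/2$ satisfies $\frac1M\sum_{N<M}|S_N(f,\alpha)|\ge\frac12(\sqrt{j/\eps_j}-1)$. The ratio of this bound to $\log M$ tends to infinity. By Lemma \ref{lem_typical}, these disjoint intervals of length $4^{-j}$ have total measure $o(1)$. Thus only $o(4^j)$ fractions of level $j$ are not good.

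Let $\cR_j$ be the set of good fractions of level $j$ with $q\in\cN$. By M\"obius inversion, an interval $I$ contains $\lambda(I)\varphi(q)+O(\sqrt q)$ reduced fractions with denominator $q$, where $\varphi$ is Euler's function. Also,
\[
\sum_{q\le M}\frac q{\varphi(q)}\le M\sum_{d\text{ squarefree}}\frac1{d\varphi(d)}\ll M .
\]
Since $\cN$ is ample, the Cauchy--Schwarz inequality shows that the sum of $\varphi(q)$ over the $q\in\cN$ of level $j$ is $\gg4^j$. So the sets $\cR_j$ satisfy the hypothesis of Lemma \ref{lem_khin}. For almost every $\alpha$ we obtain infinitely many good $p/q$ with $q\in\cN$ and
\[
0<\sigma_q(\alpha-p/q)<\eps_j4^{-j},\qquad\text{whence}\qquad q|\theta|<\eps_j .
\]
In particular $X\ge q$ for large $q$. By the first Borel--Cantelli lemma, almost every $\alpha$ has $\|q\alpha\|\ge q^{-2}$ for all large $q$. This gives $X\le q^2$, and hence $q|\theta|\psi(\log X)\le\eps_j\psi(2j)\to0$.

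Each residue modulo $q$ occurs at most $2X/q$ times among $1\le N\le X$. By Lemma \ref{lem_shape}, the average in \eqref{key} is therefore at most $\eps_j(3+2\sqrt{j/\eps_j})\to0$. All bounds are uniform in $f$ and concern one level at a time, which proves the last assertion.
\end{proof}

\subsection{Proofs of Theorem \ref{thm_main} and Corollary \ref{cor_one}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\sum1/\psi(k)=\infty$. After rescaling $f$ and $\psi$, we may assume $\Var(f)=1$. We have $|\hat G_q(1)|=|q\hat f(q)|/(2\pi)\le1$. Since $f$ has a jump, \eqref{wiener} shows that the mean of $|\hat G_q(1)|^2$ over the integers $q$ of level $j$ tends to a positive limit. Hence, for some $\eta=\eta(f)>0$, the set
\[
\cN:=\{q\in\N:|\hat G_q(1)|\ge3\eta\}
\]
is ample. For $q\in\cN$ we have $\max|G_q|\ge3\eta$, and $G_q$ is $1$-Lipschitz. So there are a sign $\sigma_q$ and an arc of length $2\eta$ on which $\sigma_qG_q\ge2\eta$.

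Apply Proposition \ref{prop_key} with these signs. The points $N\theta$ with $1\le N\le X$ go once round the circle in equal steps, so $2\eta X+O(1)$ of them lie on the arc. By \eqref{key}, all but $o(X)$ of these $N$ satisfy
\[
S_N(f,\alpha)\ge\frac{\eta}{q|\theta|}\ge\psi(\log X)\ge\psi(\log N).
\]
Thus the first set in \eqref{sets} has upper density at least $2\eta$. For the second set, replace $f$ by $-f$.

Now let $\sum1/\psi(k)<\infty$. By monotonicity, $\sum1/\psi(k/4)$ converges too. For almost every $\alpha$, the Borel--Bernstein theorem and $K\le4\log N$ give $\max_{k\le K}a_k=o(\psi(\log N))$. By the Diamond--Vaaler theorem, for large $N$,
\begin{equation}\label{digits}
\sum_{k\le K}a_k\le o(\psi(\log N))+9\log N\log\log N .
\end{equation}
The Denjoy--Koksma inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_one}]
Again assume $\Var(f)=1$. Let $D$ be a common denominator of the $x_i$, and put $H_h(t)=\sum_iA_i\,s(t-hx_i)$. For $q\equiv h\pmod D$ and $m\ne0$, integration by parts gives
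\[
\hat F_q(m)=q\hat f(mq)=\hat H_h(m)+\frac{\widehat{f'}(mq)}{2\pi im}.
\]
Since $f'\in L^2$, we get $\|F_q-H_h\|_2\to0$ along this progression. The same holds with $-h$ in place of $h$, and $H_{-h}(-t)=-H_h(t)$ almost everywhere. Hence, for either sign $\sigma$ and uniformly in $y\in[0,1]$,
\[
G_q(\sigma y)\to\Gamma(y):=\int_0^yH_h(t)\dd t\qquad(q\to\infty,\ q\equiv\sigma h\bmod D).
\]
By hypothesis $H_h(0+)\neq0$, so $\Gamma$ is non-zero and of constant sign on some interval $(0,y_0]\subseteq(0,1]$. Apply Proposition \ref{prop_key} with $\cN=\{q:q\equiv\sigma h\bmod D\}$ and $\sigma_q=\sigma$. For fixed $\delta>0$, all but $o(X)$ of the $N\in[\delta X,y_0X]$ satisfy $|S_N(f,\alpha)|\ge\psi(\log N)$, and $S_N(f,\alpha)$ has the sign of $\sigma\Gamma(y_0)$. Now let $\delta\to0$ and use both values of $\sigma$.
\end{proof}

\section{Functions with a logarithmic singularity}

In this section $f$ is as in Definition \ref{def_log}, and implied constants may depend on $f$. A superscript on $F_q$ or $G_q$ indicates the function from which it is formed.

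\subsection{Truncating the singularity}

Let $f_j$ be obtained from $f$ by setting it to zero where $\|x-x_1\|\le16^{-j}$ and then subtracting the mean. Then $\Var(f_j)\le Cj$ for some $C=C(f)$. Both the subtracted mean and $\|f-f_j\|_1$ are $O(j16^{-j})$.

\begin{lem}\label{lem_trunc}
For almost every $\alpha$ and all large $j$,
\begin{equation}\label{trunc}
S_N(f,\alpha)=S_N(f_j,\alpha)+O(1)\qquad(N\le4^j).
\end{equation}
Moreover,
\begin{equation}\label{logshape}
\bigl\|F_q^{f_j}-c_2\,s(\cdot-qx_1)\log q\bigr\|_1\ll1\qquad(q\le4^j).
\end{equation}
\end{lem}

\begin{proof}
The set of $\alpha$ with $\|n\alpha-x_1\|\le16^{-j}$ for some $1\le n\le4^j$ has measure at most $2\cdot4^{-j}$. The Borel--Cantelli lemma gives \eqref{trunc}.

Since $\|F_q^{f}-F_q^{f_j}\|_1\le q\|f-f_j\|_1\ll1$, it suffices to prove \eqref{logshape} for $f$. Let $\ell(x)=1+\log\{x\}$. For $0<t<1$, Stirling's formula gives
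\[
F_q^\ell(t)=\log t+\sum_{k=1}^{q-1}\log\Bigl(1+\frac tk\Bigr)+\log\frac{(q-1)!\,e^q}{q^q}=\log t+s(t)\log q+O(1).
\]
As $\log\|x\|=\log\{x\}+\log\{-x\}-\log(1-\|x\|)$, the function $f(x+x_1)$ differs from $(c_1+c_2)\ell(x)+c_1\ell(-x)$ by a function of bounded variation and mean zero. Hence, for $t\notin\Z$,
\[
F_q^f(t+qx_1)=(c_1+c_2)F_q^\ell(t)+c_1F_q^\ell(-t)+O(1).
\]
The claim follows because $s(-t)=-s(t)$ for these $t$ and $\log t$ is integrable on $(0,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_log}}

Let $c_2\ne0$ and $\sum1/\psi(k)=\infty$. The set $\cN=\{q:qx_1\in\Z\}$ is ample. For $q\in\cN$ of level $j$, \eqref{logshape} gives
\[
G_q^{f_j}(y)=-\frac{c_2}2|y|(1-|y|)\log q+O(1)\qquad(|y|\le1).
\]
Apply Proposition \ref{prop_key} with a constant sign $\sigma_q=\sigma$, using the function $f_j/(Cj)$ at level $j$. Since $X\le q^2\le4^j$, we can use \eqref{trunc} and obtain
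\[
\frac1X\sum_{1\le N\le X}\Bigl|\frac{q\theta\,S_N(f,\alpha)}{\log q}+\frac{c_2}2\,\frac NX\Bigl(1-\frac NX\Bigr)\Bigr|\to0 .
\]
Here $\log N\le2\log q$ and $q|\theta|\psi(\log X)\to0$. So all but $o(X)$ of the $N\le X$ satisfy $|S_N(f,\alpha)|\ge\log N\,\psi(\log N)$, and $S_N(f,\alpha)$ has the sign of $-c_2\sigma$. The two choices of $\sigma$ prove the divergence part of (i).

For the upper bounds take $j=\lceil\log N\rceil$, so that $N\le4^j$ and $\Var(f_j)\ll\log N$. The convergence part of (i) follows from \eqref{trunc}, \eqref{digits} and the Denjoy--Koksma inequality for $f_j$.

Finally, let $c_2=0$. By \eqref{logshape}, the function $G_q$ formed from any translate of $f_j$ is $O(1)$ for $q\le N$. Cut $S_N(f_j,\alpha)$ into $K$ consecutive blocks of lengths $b_kq_k$, according to the Ostrowski expansion of $N$. Each block is a Birkhoff sum of a translate of $f_j$. By \eqref{conv}, Lemma \ref{lem_shape} applies to it with $p/q=p_k/q_k$ and $r=0$, and bounds it by $O(a_{k+1}+\log N)$. Using \eqref{trunc}, and \eqref{digits} with $\psi(k)=1+k^2$, we conclude that
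\[
|S_N(f,\alpha)|\ll\sum_{k\le K}a_k+K\log N\ll(\log N)^2 .
\]
This proves (ii).\qed

\end{document}
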